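\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\IRS}{\operatorname{IRS}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Moduli}{\mathcal{M}}
\newcommand{\augTeich}{\widehat{\mathcal{T}}}
\newcommand{\augModuli}{\widehat{\mathcal{M}}}
\newcommand{\IRSModuli}{\overline{\mathcal{M}}^{\mathrm{IRS}}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
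\newtheorem{defn}[thm]{Definition}

\title{The IRS compactification of moduli space via ideal triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krifka proved that the augmented moduli space of a surface of finite type maps continuously onto Gelander's IRS compactification, with fibers of uniformly bounded size. We give a short proof of this theorem. Cutting each pair of pants into two ideal triangles expresses the map as an integral over one fixed domain, by the same formula for smooth and for nodal surfaces. Continuity then follows from dominated convergence, with no estimates on thin parts.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Invariant random subgroups allow one to take limits of lattices. Let $G=\PSL(2,\RR)$ and let $\Sub(G)$ be the compact space of its closed subgroups. The conjugation invariant Borel probability measures on $\Sub(G)$ are called \emph{invariant random subgroups}, and they form a weak-$*$ compact Hausdorff space $\IRS(G)$. A lattice $\Gamma\leq G$ gives a point $\mu_\Gamma$ of this space, namely the law of $g^{-1}\Gamma g$ when $\Gamma g$ is distributed according to the invariant probability measure on $\Gamma\backslash G$. It depends only on the conjugacy class of $\Gamma$.

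Let $\Sigma$ be a connected oriented surface of finite type, without boundary and with $\chi(\Sigma)<0$, and let $\Moduli(\Sigma)$ be its moduli space of complete hyperbolic metrics of finite area. Sending $\Gamma\backslash\HH^2$ to $\mu_\Gamma$ defines a map $\iota\colon\Moduli(\Sigma)\to\IRS(G)$. The closure $\IRSModuli(\Sigma)$ of its image is the \emph{IRS compactification}, which Gelander introduced and proposed to study in \cite[Problem 3.2]{gelander}.

Krifka \cite{krifka} compared it with the augmented moduli space $\augModuli(\Sigma)$, that is, with the Deligne--Mumford compactification. A point $\mathbf{x}\in\augModuli(\Sigma)$ is a nodal surface. Removing its nodes leaves finitely many hyperbolic surfaces $S=\Gamma_S\backslash\HH^2$ of finite area, and one sets
\[
\Phi(\mathbf{x})=\sum_S\frac{\chi(S)}{\chi(\Sigma)}\,\mu_{\Gamma_S}.
\]
Our purpose is to give a simpler proof of his main result \cite[Theorem 4.2.2]{krifka}.

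\begin{thm*}[\ref{thm:main}]
The map $\iota$ is a topological embedding, and $\Phi$ extends it to a continuous surjection $\augModuli(\Sigma)\to\IRSModuli(\Sigma)$. Every fiber of $\Phi$ has at most $B(\Sigma)=(3\abs{\chi(\Sigma)})!$ points.
\end{thm*}

The main issue is continuity. In \cite{krifka} it is derived from the $L^1$-convergence of truncated Dirichlet domains. These domains move and are unbounded, so one has to show that no area escapes. This takes the collar lemma, diameter bounds for thick parts and area bounds for thin parts. The proof also uses a comparison of the algebraic and geometric topologies.

We use a domain that does not move. A pair of pants consists of two ideal triangles, whether its ends are geodesics or cusps, and all ideal triangles are congruent. So a random unit tangent vector of a smooth or nodal surface amounts to a choice of one among $2\abs{\chi(\Sigma)}$ triangles, together with a random unit tangent vector of a \emph{standard} triangle. It remains to see that the Fuchsian group, viewed from each triangle, varies continuously. This holds because the vertices vary continuously and distinct triangles never overlap. The bound on the fibers comes from counting pairings of cusps, and the embedding statement follows from that count by compactness.

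The ingredients have a history. The decomposition into spiralling ideal triangles is Thurston's \cite[Section 3.9]{thurston}; see Roger \cite{roger} for the related behavior of shear coordinates on augmented Teichm\"uller space. The study of degenerating Fuchsian groups in the Chabauty topology goes back to Harvey \cite{harvey}, and the limits are described in detail by Biringer, Lazarovich and Leitner \cite{BLL}. Invariant random subgroups obtained from a random frame in a pair of pants appear in \cite[Section 12.1]{seven}, where the idea is credited to Bowen. For closed $\Sigma$, continuity of $\iota$ also follows from Gelander and Levit \cite[Proposition 11.2]{GL}. Our contribution is to use the triangles to obtain formula \eqref{eq:formula} and the continuity of its integrand.

From \cite{krifka} we take only the set-up. Besides textbook facts on surfaces, Haar measure and the Chabauty topology, the one result we quote is that $\augModuli(\Sigma)$ is a compactification of $\Moduli(\Sigma)$, which is assumed in \cite{krifka} as well.

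\subsection*{Outline of the paper}

Section \ref{sect:aug} recalls augmented moduli space. In section \ref{sect:sub} we attach a closed subgroup to each triangle and show that it varies continuously. Section \ref{sect:irs} contains the integral formula and the proof of the theorem. The triangle decomposition, Lemma \ref{lem:tiling}, is classical, but we need it with explicit vertices and therefore prove it in section \ref{sect:tiling}.

\section{Augmented Moduli Space}\label{sect:aug}

\subsection{Augmented Teichm\"uller Space}

We follow the conventions of \cite[Section 2]{krifka}. For a surface $S$ of the same kind as $\Sigma$, a \emph{marking} is an orientation preserving homeomorphism from $S$ to a complete hyperbolic surface of finite area. Let $\Rep(S)$ be the set of holonomy representations $\rho\colon\pi_1(S)\to G$ of markings. Teichm\"uller space $\Teich(S)$ is the quotient of $\Rep(S)$ by conjugation.

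A \emph{multicurve} $\sigma$ is a possibly empty family of disjoint, pairwise non-isotopic essential simple closed curves in $\Sigma$. It is considered up to isotopy, and we represent it by geodesics of an auxiliary metric. Write $c(\sigma)$ for the set of components of $\Sigma\setminus\sigma$. The \emph{augmented Teichm\"uller space} is
\[
\augTeich(\Sigma)=\bigsqcup_\sigma\Teich_\sigma(\Sigma),
\qquad\text{where}\qquad
\Teich_\sigma(\Sigma)=\prod_{S\in c(\sigma)}\Teich(S).
\]
Its topology is first countable and is described as follows. Points $\rr_n\in\Teich_{\sigma_n}(\Sigma)$ converge to $\rr=([\rho_S])_S\in\Teich_\sigma(\Sigma)$ if and only if $\sigma_n\subseteq\sigma$ for large $n$ and the following holds for each $S\in c(\sigma)$. If $S_n\in c(\sigma_n)$ is the component containing $S$, then the $S_n$-coordinate of $\rr_n$ has a representative $\rho_n\in\Rep(S_n)$ such that
\begin{equation}\label{eq:conv}
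\rho_n(\eta)\to\rho_S(\eta)\qquad\text{for all }\eta\in\pi_1(S)\leq\pi_1(S_n).
\end{equation}

\subsection{Augmented Moduli Space}

For $\rr=([\rho_S])_S\in\Teich_\sigma(\Sigma)$, choose markings of the components and combine them into a homeomorphism
\[
f\colon\Sigma\setminus\sigma\longrightarrow Y(\rr)\coloneqq\bigsqcup_{S\in c(\sigma)}\im\rho_S\backslash\HH^2 .
\]
A mapping class $[h]\in\MCG(\Sigma)$ acts by keeping $Y(\rr)$ and replacing $(\sigma,f)$ with $(h^{-1}(\sigma),f\circ h)$. The quotients of $\Teich(\Sigma)$ and $\augTeich(\Sigma)$ by this action are $\Moduli(\Sigma)$ and $\augModuli(\Sigma)$.

\begin{thm}[\cite{abikoff}; see also \cite{HK}]\label{thm:compact}
The space $\augModuli(\Sigma)$ is compact and Hausdorff, and it contains $\Moduli(\Sigma)$ as a dense open subspace.
\end{thm}

Let $p$ be the number of punctures of $\Sigma$. Every multicurve $\sigma$ extends to a decomposition of $\Sigma$ into $\abs{\chi(\Sigma)}$ pairs of pants, so the number of cusps of $Y(\rr)$ is
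\begin{equation}\label{eq:cusps}
p+2\cdot\#\sigma\leq 3\abs{\chi(\Sigma)}.
\end{equation}
Let $\tau(\rr)$ be the involution of the set of cusps that exchanges the two cusps coming from each curve of $\sigma$ and fixes the other $p$. The next lemma is the familiar fact that a nodal surface is determined by its components and its nodes.

\begin{lemma}\label{lem:gluing}
If an orientation preserving isometry $u\colon Y(\rr)\to Y(\rr')$ carries $\tau(\rr)$ to $\tau(\rr')$, then $\rr$ and $\rr'$ have the same image in $\augModuli(\Sigma)$.
\end{lemma}

\begin{proof}
Let $f,f'$ be the markings and consider $h=(f')^{-1}\circ u\circ f\colon\Sigma\setminus\sigma\to\Sigma\setminus\sigma'$. By hypothesis there is a bijection $\delta\mapsto\delta'$ from $\sigma$ to $\sigma'$ such that $h$ takes the two ends at $\delta$ to the two ends at $\delta'$. Choose disjoint closed annular neighborhoods $N_\delta$ for $\sigma$, and likewise for $\sigma'$. Choose orientation preserving homeomorphisms $(N_\delta,\delta)\to(N_{\delta'},\delta')$ that match the two sides as $h$ does.

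Each half of $N_\delta\setminus\delta$ is a punctured disc, and orientation preserving parametrizations of disjoint discs about given punctures are unique up to ambient isotopy. After an isotopy, $h$ therefore agrees with the chosen maps on every $N_\delta\setminus\delta$. It then extends to an orientation preserving homeomorphism of $\Sigma$ taking $\sigma$ to $\sigma'$. As $f'\circ h$ is isotopic to $u\circ f$, we have $\rr'\cdot[h]=\rr$.
\end{proof}

\section{The Space of Closed Subgroups}\label{sect:sub}

\subsection{Chabauty Topology}

The Chabauty topology makes $\Sub(G)$ a compact metrizable space, in which $H_n\to H$ if and only if the following two conditions hold; see \cite[Section E.1]{BP}.
\begin{enumerate}
\item[(C1)] Every element of $H$ is a limit of elements $h_n\in H_n$.
\item[(C2)] Every subsequential limit of elements $h_n\in H_n$ lies in $H$.
\end{enumerate}
In particular, conjugation is a continuous map $G\times\Sub(G)\to\Sub(G)$.

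\subsection{Ideal Triangles}

Let $\Delta\subset\HH^2$ be the \emph{open} ideal triangle with vertices $0,1,\infty$. Call a triple of distinct points of $\partial\HH^2$ \emph{positive} if it has the cyclic order of $(0,1,\infty)$. For a positive triple $\xi$ there is a unique $t(\xi)\in G$ taking $(0,1,\infty)$ to $\xi$. It depends continuously on $\xi$, and $t(g\xi)=g\,t(\xi)$ for $g\in G$.

For a hyperbolic or parabolic $a\in G$, let $a^+\in\partial\HH^2$ be the limit of $a^nz$ as $n\to\infty$, where $z\in\HH^2$. The map $a\mapsto a^+$ is continuous, \emph{also at parabolic elements}. Indeed, lift $a$ to $\SL(2,\RR)$ with positive trace and let $\lambda$ be its largest eigenvalue. Then $a^+$ is the kernel of $a-\lambda I$, a matrix of rank one that depends continuously on $a$.

Fix a pants decomposition $\hat\sigma$ of $\Sigma$. For each $P\in c(\hat\sigma)$ fix standard free generators $\alpha_P,\beta_P$ of $\pi_1(P)$, going once around two of its ends with $P$ on their right. Put $J=c(\hat\sigma)\times\{1,2\}$. For $\sigma\subseteq\hat\sigma$ and $S\in c(\sigma)$, let $J(S)$ consist of those $(P,i)\in J$ with $P\subseteq S$. Thus the sets $J(S)$ partition $J$, and
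\[
\#J(S)=2\abs{\chi(S)},\qquad \#J=2\abs{\chi(\Sigma)}.
\]
Using paths to a base point of $S$, we regard each $\pi_1(P)$ with $P\subseteq S$ as a subgroup of $\pi_1(S)$. Given $\rho\in\Rep(S)$, write
\[
a=\rho(\alpha_P),\qquad b=\rho(\beta_P),\qquad x=(ab)^+,\qquad y=bx,
\]
and define
\begin{equation}\label{eq:triangles}
t_{P,1}(\rho)=t(y,x,a^+),\qquad t_{P,2}(\rho)=t(x,y,b^+).
\end{equation}

\begin{lemma}\label{lem:tiling}
The triples in \eqref{eq:triangles} are positive. The triangles $\gamma\,t_j(\rho)\Delta$, indexed by $(\gamma,j)\in\im\rho\times J(S)$, are pairwise disjoint and cover $\HH^2$ up to a null set.
\end{lemma}

The proof is in section \ref{sect:tiling}. We now look at the group from each of its triangles.

\begin{defn}
Let $\sigma\subseteq\hat\sigma$ and $\rr=([\rho_S])_S\in\Teich_\sigma(\Sigma)$. For $j\in J(S)$ set
\[
\Gamma_j(\rr)=t_j(\rho_S)^{-1}\cdot\im\rho_S\cdot t_j(\rho_S)\in\Sub(G).
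\]
\end{defn}

This group does not depend on the representative $\rho_S$ or on the paths. A different choice conjugates $a$, $b$ and $\im\rho_S$ by a common element $g$, and so replaces $t_j(\rho_S)$ with $g\,t_j(\rho_S)$.

\begin{prop}\label{prop:chabauty}
If $\rr_n\to\rr\in\Teich_\sigma(\Sigma)$ with $\sigma\subseteq\hat\sigma$, then $\Gamma_j(\rr_n)\to\Gamma_j(\rr)$ for all $j\in J$.
\end{prop}

\begin{proof}
Let $j\in J(S)$ with $S\in c(\sigma)$. Write $\rho=\rho_S$ and take $\rho_n\in\Rep(S_n)$ as in \eqref{eq:conv}. For the pants in $S$, use the same base point and paths in $S_n$ as in $S$. The triples in \eqref{eq:triangles} then converge, so
\[
t_k(\rho_n)\to t_k(\rho)\qquad\text{for all }k\in J(S).
\]
It thus suffices to show that $\im\rho_n\to\im\rho$. Condition (C1) is contained in \eqref{eq:conv}.

For (C2), suppose that $\gamma_n\in\im\rho_n$ converges to $h\in G$ along a subsequence. By Lemma \ref{lem:tiling} for $\rho$, there are $\eta\in\pi_1(S)$ and $k\in J(S)$ such that
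\[
h\,t_j(\rho)\Delta\ \cap\ \rho(\eta)\,t_k(\rho)\Delta\neq\varnothing .
\]
Since $\Delta$ is open, for large $n$ in the subsequence we also have
\[
\gamma_n\,t_j(\rho_n)\Delta\ \cap\ \rho_n(\eta)\,t_k(\rho_n)\Delta\neq\varnothing .
\]
By Lemma \ref{lem:tiling} for $\rho_n$, this forces $\gamma_n=\rho_n(\eta)$. Hence $h=\rho(\eta)\in\im\rho$.
\end{proof}

\section{Invariant Random Subgroups}\label{sect:irs}

\subsection{An Integral Formula}

For $\rr=([\rho_S])_S\in\Teich_\sigma(\Sigma)$ define
\[
\widetilde\Phi(\rr)=\sum_{S\in c(\sigma)}\frac{\chi(S)}{\chi(\Sigma)}\,\mu_{\im\rho_S}.
\]
The weights are positive and add up to $1$, so $\widetilde\Phi(\rr)\in\IRS(G)$.

Fix $o\in\HH^2$ and let $F=\{g\in G: go\in\Delta\}$. The map $g\mapsto go$ pushes Haar measure forward to a multiple of hyperbolic area. As $\Delta$ has finite area, we may normalize the Haar measure $\nu$ so that $\nu(F)=1$.

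\begin{lemma}\label{lem:formula}
If $\rr\in\Teich_\sigma(\Sigma)$ with $\sigma\subseteq\hat\sigma$, then for every $\varphi\in C(\Sub(G))$
\begin{equation}\label{eq:formula}
\int\varphi\,d\widetilde\Phi(\rr)=\frac{1}{\#J}\sum_{j\in J}\int_F\varphi\bigl(g^{-1}\Gamma_j(\rr)g\bigr)\,d\nu(g).
\end{equation}
\end{lemma}

\begin{proof}
Let $S\in c(\sigma)$, $\Gamma=\im\rho_S$ and $t_j=t_j(\rho_S)$. By Lemma \ref{lem:tiling}, the disjoint union of the sets $t_jF$, $j\in J(S)$, is a fundamental domain for the left action of $\Gamma$ on $G$, up to a null set. Its measure is $\#J(S)$. Using the left invariance of $\nu$ we get
\begin{align*}
\#J(S)\int\varphi\,d\mu_\Gamma
&=\sum_{j\in J(S)}\int_{t_jF}\varphi(g^{-1}\Gamma g)\,d\nu(g)\\
&=\sum_{j\in J(S)}\int_F\varphi\bigl(g^{-1}\Gamma_j(\rr)g\bigr)\,d\nu(g).
\end{align*}
Now sum over $S$, divide by $\#J$, and note that $\#J(S)/\#J=\chi(S)/\chi(\Sigma)$.
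\end{proof}

\subsection{Augmented Moduli Space and the IRS Compactification}

\begin{thm}\label{thm:main}
The map $\widetilde\Phi\colon\augTeich(\Sigma)\to\IRS(G)$ is continuous and induces a continuous surjection
\[
\Phi\colon\augModuli(\Sigma)\longrightarrow\IRSModuli(\Sigma).
\]
Every fiber of $\Phi$ has at most $B(\Sigma)=(3\abs{\chi(\Sigma)})!$ points. The restriction of $\Phi$ to $\Moduli(\Sigma)$ is $\iota$, and $\iota$ is a topological embedding.
\end{thm}

\begin{proof}
\emph{Continuity.} Let $\rr_n\to\rr\in\Teich_\sigma(\Sigma)$ and choose a pants decomposition $\hat\sigma\supseteq\sigma$. Formula \eqref{eq:formula} applies to $\rr$, and to $\rr_n$ for large $n$. The integrands are bounded by $\|\varphi\|_\infty$ and converge pointwise by Proposition \ref{prop:chabauty}. Dominated convergence gives $\widetilde\Phi(\rr_n)\to\widetilde\Phi(\rr)$.

The measure $\widetilde\Phi(\rr)$ depends only on the oriented hyperbolic surface $Y(\rr)$. So $\widetilde\Phi$ induces a continuous map $\Phi\colon\augModuli(\Sigma)\to\IRS(G)$, which agrees with $\iota$ on $\Moduli(\Sigma)$ by definition.

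\emph{Image.} By Theorem \ref{thm:compact}, the image of $\Phi$ is compact, hence closed, and $\iota(\Moduli(\Sigma))$ is dense in it. It therefore equals $\IRSModuli(\Sigma)$.

\emph{Fibers.} Let $\Gamma$ be a torsion-free lattice. Its conjugacy class $[\Gamma]\subset\Sub(G)$ is a countable union of compact sets, hence Borel, and $\mu_\Gamma([\Gamma])=1$. Distinct classes are disjoint. Consequently
\[
\widetilde\Phi(\rr)([\Gamma])=m\cdot\frac{\chi(\Gamma\backslash\HH^2)}{\chi(\Sigma)},
\]
where $m$ is the number of components of $Y(\rr)$ with an orientation preserving isometry to $\Gamma\backslash\HH^2$. Thus $\widetilde\Phi(\rr)$ determines $Y(\rr)$ up to orientation preserving isometry.

Now fix a fiber of $\Phi$ and let $Y$ be the surface it determines. For each point of the fiber choose a representative $\rr$ and an orientation preserving isometry $Y(\rr)\to Y$, and transport $\tau(\rr)$ to an involution of the cusps of $Y$. By Lemma \ref{lem:gluing}, distinct points give distinct involutions. By \eqref{eq:cusps}, there are at most $(3\abs{\chi(\Sigma)})!$ of these.

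\emph{Embedding.} If the fiber meets $\Moduli(\Sigma)$, then $Y$ has exactly $p$ cusps. Each of our involutions has $p$ fixed points and so is the identity. Such a fiber is therefore a single point. It follows that $\iota$ is injective, and that
\[
\iota(E\cap\Moduli(\Sigma))=\Phi(E)\cap\iota(\Moduli(\Sigma))
\]
for every $E\subseteq\augModuli(\Sigma)$. If $E$ is closed, then $\Phi(E)$ is compact. So $\iota$ is a closed map onto its image, and hence an embedding.
\end{proof}

\section{Proof of Lemma \ref{lem:tiling}}\label{sect:tiling}

Let $\Gamma=\im\rho$ and identify $S$ with $\Gamma\backslash\HH^2$ by a marking with holonomy $\rho$. After an isotopy, the curves of $\hat\sigma$ in $S$ are geodesics. They cut $S$ into open pairs of pants, each of area $2\pi$. Fix one of them, $P$, and let $a,b,x,y$ be as in \eqref{eq:triangles}. Let $\widetilde P\subseteq\HH^2$ be the component of the preimage of $P$ whose stabilizer in $\Gamma$ is the free group $\langle a,b\rangle$. It is open and convex. Its set $\Lambda\subseteq\partial\HH^2$ of points at infinity is $\langle a,b\rangle$-invariant and contains $a^+$, $b^+$, $x$ and $y$.

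We first find the cyclic order of these four points. Recall that $\alpha_P$ goes around an end with $P$ on its right. In suitable coordinates, then, either $a(z)=z+1$, or $a(z)=\lambda z$ with $\lambda>1$ and $\widetilde P\subseteq\{\operatorname{Re}z>0\}$. In both cases $a^+=\infty$, and the triple $(\zeta,a\zeta,a^+)$ is positive for every $\zeta\in\Lambda$ not fixed by $a$. The same holds for $b$.

We have $bx=y$ and $ay=abx=x$. Moreover $x\neq y$, since otherwise the free group $\langle a,b\rangle$ would fix $x$ and be solvable. Hence $(y,x,a^+)$ and $(x,y,b^+)$ are positive, which is the first assertion. Equivalently, the points
\[
x,\quad a^+,\quad y,\quad b^+
\]
are distinct and in positive cyclic order. They span an open ideal quadrilateral $Q$, which lies in $\widetilde P$ by convexity. The diagonal from $x$ to $y$ cuts $Q$ into $t_{P,1}(\rho)\Delta$ and $t_{P,2}(\rho)\Delta$.

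Next we apply the ping-pong argument. Let $H_a$, $H_{a^{-1}}$, $H_b$, $H_{b^{-1}}$ be the disjoint open half-planes beyond the sides $[x,a^+]$, $[a^+,y]$, $[y,b^+]$, $[b^+,x]$ of $Q$, respectively. The element $a$ preserves orientation, fixes $a^+$ and takes $y$ to $x$. So it maps the complement of $\overline{H_{a^{-1}}}$ onto $H_a$. In the same way, each $s\in\{a^{\pm1},b^{\pm1}\}$ maps the complement of $\overline{H_{s^{-1}}}$ onto $H_s$. By induction on length, a nonempty reduced word with leftmost letter $s$ maps $Q$ into $H_s$, and hence off $Q$. The elements of $\Gamma\setminus\langle a,b\rangle$ move all of $\widetilde P$ off itself.

Thus $Q$ projects injectively into $P$. Both have area $2\pi$, so the image has full measure in $P$. Letting $P$ vary, we see that the triangles $t_j(\rho)\Delta$, $j\in J(S)$, project injectively to disjoint subsets of $S$ whose union has full measure. Since $\Gamma$ acts freely on $\HH^2$, this is the second assertion. \qed

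\end{document}
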